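\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\sgn}{sgn}

\title{Asymptotics of orthogonal polynomials via Gram determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nazarov, Volberg, and Yuditskii found the asymptotics of orthogonal
polynomials for a Szeg\H{o} weight on the unit circle to which one adds any
finite measure inside the circle and point masses along any Blaschke
sequence outside it. Their proof rests on a two-weight inequality of Koosis.
We give a short elementary proof in which no weighted inequality appears.
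The main step is to compute the volume of one parallelepiped in two ways.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\D$ be the open unit disk, $\T$ its boundary, and $m$ the normalized
Lebesgue measure on $\T$. Throughout the paper,
$$
\mu=\nu+w\,dm+\sum_k\mu_k\delta_{z_k}\,.
$$
Here $\nu$ is any finite positive measure on $\D$, the weight $w\in L^1(m)$
is positive with $\int_\T\log w\,dm>-\infty$, the masses $\mu_k>0$ are
summable, and the $z_k$ are distinct points with $|z_k|>1$ and
$\sum_k(|z_k|-1)<+\infty$. The last condition says that
$$
\Pi=\prod_k|z_k|<+\infty\,.
$$
We write $\|\cdot\|$ for the norm in $L^2(\mu)$ and
$p_n(z)=\tau_nz^n+\dots$, $\tau_n>0$, for the orthonormal polynomials of
$\mu$. Our aim is to give a simple proof of the following result of Nazarov,
Volberg, and Yuditskii \cite{NVY}.

\begin{theorem}
$$
\lim_{n\to\infty}\tau_n=\frac1\Pi\,
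\exp\left\{-\frac12\int_\T\log w\,dm\right\}.
$$
\end{theorem}

Put $E=\{|z|>1\}\cup\{\infty\}$. Denote by $\psi$ the outer function in $E$
with $|\psi|^2=1/w$ on $\T$ and $\psi(\infty)>0$, and by $B$ the Blaschke
product in $E$ with zeros $z_k$ and $B(\infty)>0$. Then $B(\infty)=1/\Pi$,
and the limit in the Theorem is $\psi(\infty)/\Pi$. As in \cite{NVY}, the
asymptotics of the polynomials themselves follows.

\begin{corollary}
$p_n(z)/z^n\to B(z)\psi(z)$ locally uniformly in $E$.
\end{corollary}

The case $\mu=w\,dm$ is due to Szeg\H{o} \cite{Sz}. Finitely many exterior
masses were treated by Nikishin \cite{Ni}, Kaliaguine and Benzine \cite{KB},
and Li and Pan \cite{LP}, and infinitely many real ones by Peherstorfer and
Yuditskii \cite{PY}. For a general Blaschke sequence, Peherstorfer, Volberg,
and Yuditskii \cite{PVY} obtained the result under additional restrictions
on $w$ and on the decay of the masses, and these were removed in \cite{NVY}.
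Later, Simanek \cite{Si} allowed analytic regions and a singular part on the
boundary, with finitely many exterior masses. For recent bounds with
countably many isolated points on the real line, see \cite{DZ,AZ}.

The hard half of the Theorem is the lower bound for $\tau_n$. In \cite{NVY},
it is proved by truncating the Taylor series of a modification of $B\psi$.
To control the truncations, the masses and $\nu$ are swept to $\T$, several
auxiliary weights are constructed, and the theorem of Koosis \cite{K} on the
Riesz projection between two weighted spaces is applied. We replace all of
this by one observation: multiplication by $z$ in $L^2(\mu)$ increases
volumes by a factor of at most $\Pi$, whatever their dimension. This lets us
estimate $\tau_n$ with test polynomials normalized \emph{at the origin}, and
those can be made to vanish at exterior points at no cost.

The ingredients are classical. Gram determinants and their multiple integral
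representation belong to the foundations of the subject \cite{An},
\cite[Chapter~II]{Sz}. The bound for volumes is an instance of Horn's bound
by products of singular values \cite{H}, and such products were used by
Moret \cite{M} to estimate the convergence of Krylov subspace iterations.
What appears to be new is the Lemma below and its use in this problem. The
upper bound and the Corollary come from a standard normal family argument,
applied to the same functions as in \cite{NVY}.

\section{Proof of Theorem}

We begin with the upper bound. Let $H^2$ be the Hardy space in $E$, and put
$$
g_n(z)=\frac{p_n(z)}{z^n\psi(z)}\,.
$$
Since $1/\psi\in H^2$ and $\int_\T|g_n|^2\,dm=\int_\T|p_n|^2w\,dm\le1$, the
functions $g_n$ lie in the unit ball of $H^2$, which is compact with respect
to locally uniform convergence in $E$. Since $\mu_k|p_n(z_k)|^2\le1$ and
$|z_k|>1$, we have $g_n(z_k)\to0$ for each $k$. So every limit point $g$ of
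the sequence $g_n$ vanishes at all $z_k$. Division by a Blaschke product
preserves the $H^2$ norm (F.~Riesz; see \cite[Chapter~2]{D}), and therefore
\begin{equation}\label{limitpoint}
g=Bh\,,\qquad \|h\|_{H^2}\le1\,.
\end{equation}
In particular, $|g(\infty)|\le1/\Pi$. As $g_n(\infty)=\tau_n/\psi(\infty)$,
this gives $\limsup_{n}\tau_n\le\psi(\infty)/\Pi$.

\medskip

The lower bound will be deduced from the following inequality.

\begin{lemma}
Let $Q$ be a polynomial with leading coefficient $\tau>0$, and let $P$ be a
polynomial with $P(0)=1$. Then
$$
\frac{\tau}{\tau_n}\le\Pi\,\|PQ\|\qquad\text{for all }n>\deg PQ\,.
$$
\end{lemma}

\begin{proof}
Let $V(f_1,\dots,f_s)$ be the volume of the parallelepiped spanned by
polynomials $f_1,\dots,f_s$ in $L^2(\mu)$, that is, the square root of their
Gram determinant. We need two standard formulas, whose proofs are recalled
in the Appendix: ``base times height'',
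\begin{equation}\label{height}
V(f_1,\dots,f_s,f)=V(f_1,\dots,f_s)\,
\dist\bigl(f,\Span\{f_1,\dots,f_s\}\bigr)\,,
\end{equation}
and Andr\'eief's identity,
\begin{equation}\label{andreief}
V(f_1,\dots,f_s)^2=\frac1{s!}\int_{\C^s}
\bigl|\det[f_i(\zeta_j)]\bigr|^2\,d\mu(\zeta_1)\dots d\mu(\zeta_s)\,.
\end{equation}

If every $f_i$ is multiplied by $z$, the determinant in \eqref{andreief} is
multiplied by $\zeta_1\cdots\zeta_s$. This determinant vanishes unless the
$\zeta_j$ are distinct, and distinct points of
$\overline\D\cup\{z_1,z_2,\dots\}$ satisfy $|\zeta_1\cdots\zeta_s|\le\Pi$.
Hence
\begin{equation}\label{volume}
V(zf_1,\dots,zf_s)\le\Pi\,V(f_1,\dots,f_s)\,.
\end{equation}

Now take $s=n-\deg Q>\deg P$ and apply \eqref{height} to
$Q,zQ,\dots,z^sQ$, once with $f=z^sQ$ and once with $f=Q$. The first height
is at least $\tau/\tau_n$, because any polynomial $\tau z^n+\dots$ has inner
product $\tau/\tau_n$ with the unit vector $p_n$. The second height is at
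most $\|PQ\|$, because $Q-PQ\in\Span\{zQ,\dots,z^sQ\}$. Thus
\begin{align*}
\frac{\tau}{\tau_n}\,V(Q,\dots,z^{s-1}Q)
&\le V(Q,zQ,\dots,z^sQ)\\
&\le\|PQ\|\,V(zQ,\dots,z^sQ)
\le\Pi\,\|PQ\|\,V(Q,\dots,z^{s-1}Q)\,,
\end{align*}
where the last step is \eqref{volume}. Since $\mu$ has infinite support,
$V(Q,\dots,z^{s-1}Q)>0$, and we may cancel it.
\end{proof}

Put $L=\liminf_n\tau_n$, which is finite by the upper bound. The Lemma gives
$\tau\le L\,\Pi\,\|PQ\|$ for all $P$ and $Q$ as above, and it remains to
choose these two polynomials.

The polynomial $P$ removes the exterior masses. Fix $r>1$. Only finitely
many $z_k$ satisfy $|z_k|>r$, so we can take
$$
P(z)=\prod_{k\,:\,|z_k|>r}\Bigl(1-\frac{z^N}{z_k^N}\Bigr)\,.
$$
This polynomial equals $1$ at the origin, vanishes at those $z_k$, and tends
to $1$ uniformly on $\{|z|\le r\}$ as $N\to\infty$. Consequently,
$\|PQ\|^2\to\int_{|z|\le r}|Q|^2\,d\mu$. Letting $r$ decrease to $1$, we get
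\begin{equation}\label{disk}
\tau\le L\,\Pi\,\Bigl(\int_{\overline\D}|Q|^2\,d\mu\Bigr)^{1/2}
\end{equation}
for every polynomial $Q$ with leading coefficient $\tau>0$.

The polynomial $Q$ is chosen as in the classical Szeg\H{o} theorem. Fix
$\eps>0$, and let $\psi_\eps(z)=\sum_{j\ge0}c_jz^{-j}$ be the outer function
in $E$ with $|\psi_\eps|^2=1/(w+\eps)$ on $\T$ and $c_0>0$. Its Fej\'er
means
$$
F_d(z)=\sum_{j=0}^d\Bigl(1-\frac j{d+1}\Bigr)c_jz^{-j}
$$
are bounded by $\eps^{-1/2}$ on $\T$ and converge to $\psi_\eps$ almost
everywhere there. The polynomial $Q_d=z^{2d}F_d$ has leading coefficient
$c_0$, and the maximum principle for $z^dF_d$ shows that
$|Q_d(z)|\le\eps^{-1/2}|z|^d$ in $\overline\D$. By dominated convergence, as
$d\to\infty$,
$$
\int_{\overline\D}|Q_d|^2\,d\mu=\int_\D|Q_d|^2\,d\nu+\int_\T|F_d|^2w\,dm
\to0+\int_\T\frac{w}{w+\eps}\,dm\le1\,.
$$
So \eqref{disk} yields
$$
L\,\Pi\ge c_0=\exp\left\{-\frac12\int_\T\log(w+\eps)\,dm\right\}.
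$$
As $\eps\to0$, the right hand side tends to $\psi(\infty)$ by monotone
convergence. Hence $L\ge\psi(\infty)/\Pi$, which finishes the proof.\qed

\medskip

\noindent\textbf{Remarks.} 1. With $P=Q=1$, the Lemma gives the bound
$\tau_n\ge\mu(\C)^{-1/2}\,\Pi^{-1}$ for every $n\ge1$.

2. The Theorem and the Corollary remain true if a finite positive singular
measure $\sigma$ on $\T$ is added to $\mu$. Only the choice of $Q$ changes.
By the Szeg\H{o}--Verblunsky theorem \cite[Section~2.3]{S}, the infimum of
$\int_\T|Q|^2(w\,dm+d\sigma)$ over all monic polynomials $Q$ equals
$\exp\int_\T\log w\,dm$. It suffices to apply \eqref{disk} to $z^dQ$, let
$d\to\infty$, and take the infimum over $Q$.

\section{Proof of Corollary}

Let $g=Bh$ be a limit point of the sequence $g_n$, as in \eqref{limitpoint}.
The Theorem says that $g_n(\infty)\to B(\infty)$, so $h(\infty)=1$. Then
$\|h-1\|_{H^2}^2=\|h\|_{H^2}^2-1\le0$, that is, $g=B$. Since the sequence
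lies in a compact set and has only one limit point, $g_n\to B$ locally
uniformly in $E$. Multiplying by $\psi$, we obtain the Corollary.\qed

\section{Appendix: Proof of the two formulas for volumes}

A Gram determinant does not depend on the order of the vectors, and it does
not change when a linear combination of the other vectors is subtracted from
one of them. Subtract from $f$ its orthogonal projection onto
$\Span\{f_1,\dots,f_s\}$. The Gram matrix of $f_1,\dots,f_s,f$ becomes block
diagonal, its last entry being the squared distance from $f$ to this span.
This is \eqref{height}.

For \eqref{andreief}, expand the determinant and its conjugate as sums over
permutations $\alpha,\beta$ of $\{1,\dots,s\}$ and integrate term by term.
The integral equals
$$
\sum_{\alpha}\sum_{\beta}\sgn\alpha\,\sgn\beta\,
\prod_{j=1}^s\langle f_{\alpha(j)},f_{\beta(j)}\rangle\,.
$$
For each of the $s!$ permutations $\alpha$, the inner sum is the Gram
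determinant $\det[\langle f_i,f_j\rangle]$.

\end{document}
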